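# Long-Lived Sound in Normal Bose–Fermi Mixtures from the Full Collision Integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature sound modes of a uniform, normal Bose–Fermi mixture from the Boltzmann equations with full collision integrals. Collisions deflect the fermions only slightly. The Fermi surface therefore relaxes by diffusion, at an explicit rate $D$ that is smaller than the collision rate $1/\tau_F$ by a factor of order $T/T_F$. We prove that throughout $T/T_F\ll\omega\tau_F\ll T_F/T$ there is a mode $\omega\simeq qv_F-(1+i)\sqrt{qv_FD}$. Its quality factor diverges as $T\to0$, even at $\omega\tau_F=1$. We also obtain its residue, the density response at the longer wavelengths where first sound appears, and the shear viscosity.

## I. Introduction

Sound in Bose–Fermi mixtures has been measured with the bosons condensed [1], but the normal phase is less well understood. Asano, Narushima, Watabe and Nikuni [2] solved moment equations for this phase in the relaxation time approximation. They found numerically a long-lived mode that is neither first nor zero sound. It occurs where the bosons are hydrodynamic and the fermions have $\omega\tau_F\sim1$, which in a Fermi liquid is the region of strongest damping. Later numerical work addressed trapped mixtures [3], including a calculation with the full collision integrals [4]. Exact treatments of sound beyond the relaxation time approximation exist for the two-component Fermi gas [5]. We know of no such treatment for the mixture, and of no explanation of why a mode should survive at $\omega\tau_F\sim1$.

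In this paper we prove that such a mode exists for the full linearized collision integrals at low temperature, and we calculate its frequency, damping rate and residue. We use neither a relaxation time nor a truncation of moments.

Several ingredients are known. Diffusion on the Fermi surface is familiar from electron–phonon scattering [6], and small momentum transfers govern the drag on a dilute minority species [7]. Continued fractions are standard for prescribed relaxation rates [8]. Spectra of model Fokker–Planck operators, including angular diffusion, have been studied as Schrödinger problems [9]. What is new here is the controlled passage from the coupled quantum collision integrals, with dynamical bosons and mean fields, to the modes of the mixture.

## II. Linearized Boltzmann Equations

We set $\hbar=k_B=1$ and use the Boltzmann equations of Ref. [2], with mean fields $U_B=2g_{BB}n_B+g_{BF}n_F$ and $U_F=g_{BF}n_B$. The collision integrals are those of Uehling and Uhlenbeck, with transition rates $2\pi g_{BF}^2$ and $4\pi g_{BB}^2$ [4].

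Let $T_F=k_F^2/2m_F$ be the fermion chemical potential measured from the bottom of the band, and define

$$
v_F=\frac{k_F}{m_F},\quad N_F=\frac{m_Fk_F}{2\pi^2},\quad \theta=\frac T{T_F},\quad r=\frac{m_B}{m_F},\quad p_T=\sqrt{2m_BT},\quad \epsilon=\frac{p_T}{k_F}=\sqrt{r\theta}.
$$

We take $T\to0$ at fixed masses, $k_F$, $g_{BB}>0$, $g_{BF}\ne0$ and boson fugacity $0<z<1$. Thus $T/T_{\rm BEC}>1$ is fixed and $n_B/n_F\propto\theta^{3/2}$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the fixed parameters.

A fermion is labelled by its direction $\hat k$ and by $x=(k^2/2m_F-T_F)/T>-1/\theta$. A boson is labelled by $\mathbf y=\mathbf p/p_T$. The equilibrium distributions are $f=(e^x+1)^{-1}$ and $N=(e^{y^2}/z-1)^{-1}$. Put $W=f(1-f)$ and $W_B=N(1+N)$, and write the fluctuations as $W\phi_F/T$ and $W_B\phi_B/T$. The pair $\phi=(\phi_F,\phi_B)$ has the norm

$$
\|\phi\|^2=\int\frac{d\hat k}{4\pi}\,dx\,\sqrt{1+\theta x}\;W|\phi_F|^2+\frac{r\epsilon}{2\pi}\int d^3y\,W_B|\phi_B|^2 .
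$$

With $1_F=(1,0)$, $1_B=(0,1)$ and $\mathbf 1=1_F+1_B$, the density fluctuations are $\delta n_a=N_F\langle1_a,\phi\rangle$.

Only perturbations symmetric about $\mathbf q=q\hat z$ couple to the density. We expand them in the harmonics $Y_l=\sqrt{2l+1}\,P_l$. A function of $\hat k$ alone is understood to have zero boson component. For an external potential $U e^{i(qz-\omega t)}$ acting on both species,

$$
(L+iqv_zM-i\omega)\phi=-iqv_zU\,\mathbf 1, \tag{1}
$$

$$
M=1+N_F\big[2g_{BB}|1_B\rangle\langle1_B|+g_{BF}|1_B\rangle\langle1_F|+g_{BF}|1_F\rangle\langle1_B|\big].
$$

Here $v_z$ is the particle velocity along $\mathbf q$ and $L$ is the linearized collision operator. The density response is $\chi_d=(\delta n_B+\delta n_F)/U$. Since $\|1_B\|^2\asymp\epsilon$, we have $M\to1$ in norm, so the mixture is thermodynamically stable at low $T$.

Consider a collision $(\mathbf k,\mathbf y)\to(\mathbf k',\mathbf y')$, and put $\mathbf u=\mathbf y-\mathbf y'$ and $w=y^2-y'^2$. The conservation laws give $\mathbf k'=\mathbf k+p_T\mathbf u$, $x'=x+w$, and

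$$
c\equiv\hat k\cdot\hat u=\frac{\epsilon\,(w/r-u^2)}{2u\sqrt{1+\theta x}} . \tag{2}
$$

The azimuth $\alpha$ of $\hat k$ about $\hat u$ remains free. We symmetrize the collision integrals and use the energy delta function to integrate over $c$. This gives, exactly,

$$
\langle\phi,L\phi\rangle=\nu\,e(\phi),\qquad \nu=\frac{g_{BF}^2m_Fp_T^5}{64\pi^5k_F},
$$

$$
e(\phi)=\frac12\int d\sigma\,\big|\phi_F(\mathbf k)+\phi_B(\mathbf y)-\phi_F(\mathbf k')-\phi_B(\mathbf y')\big|^2+e_B(\phi_B). \tag{3}
$$

The collision measure is

$$
d\sigma=\mathbb 1_{|c|\le1}\,f(x)[1-f(x')]\,N(y)[1+N(y')]\,\frac{d^3y\,d^3y'\,dx\,d\alpha}{2\pi u}.
$$

The boson–boson term does not depend on $T$. With $\mathbf y_4=\mathbf y_1+\mathbf y_2-\mathbf y_3$, it is

$$
e_B(\xi)=\frac{r^2g_{BB}^2}{\pi g_{BF}^2}\int d^3y_1d^3y_2d^3y_3\,\delta(y_1^2+y_2^2-y_3^2-y_4^2)\,N_1N_2(1+N_3)(1+N_4)\,|\xi_1+\xi_2-\xi_3-\xi_4|^2 .
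$$

The collision invariants are $1_F$, $1_B$, the energy $(x,y^2)$ and the momentum $\mathcal P=(\sqrt{1+\theta x}\,\hat k_z,\ \epsilon y_z)$.

Let $\sigma^0$ be the limiting measure, in which $c=0$ and $x$ ranges over $\mathbb R$, and put $\sigma_j=\int u^jd\sigma^0$. The integral over $x$ gives $w/(1-e^{-w})$. The angular averages of $1/u$ and $u$ are $1/y_>$ and $y_>+y_<^2/3y_>$. Hence

$$
\begin{pmatrix}\sigma_0\\ \sigma_2\end{pmatrix}=8\pi^2\int_0^\infty\! da\int_0^\infty\! dw\,\sqrt a\begin{pmatrix}1\\ w+4a/3\end{pmatrix}\frac{w\,N(\sqrt{a+w})\,[1+N(\sqrt a)]}{1-e^{-w}} . \tag{4}
$$

These numbers define two rates,

$$
\frac1{\tau_F}=\nu\sigma_0\propto T^{5/2},\qquad D=\frac{\nu\epsilon^2\sigma_2}{4}\propto T^{7/2}. \tag{5}
$$

To leading order, $1/\tau_F$ is the collision rate per thermally excited fermion. The boson collision time is shorter, $\tau_B\asymp\epsilon\tau_F$. For $z\ll1$, Eq. (4) gives

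$$
D\simeq\frac{\zeta(2)+\zeta(3)}{\pi}\,\frac{g_{BF}^2m_Fm_B^2n_BT^2}{k_F^3},\qquad D\tau_F\simeq\frac12\Big[1+\frac{\zeta(3)}{\zeta(2)}\Big]\epsilon^2\approx0.87\,\epsilon^2 .
$$

## III. Results

The proofs are given in the Appendices.

### A. The mode in the crossover regime

**Theorem 1.** *Let $T\to0$ with $qv_F\tau_F/\theta\to\infty$ and $\theta\,qv_F\tau_F\to0$, and put $\gamma=\sqrt{qv_FD}$. For each fixed $j=0,1,2,\dots$, Eq. (1) has a simple eigenfrequency*

$$
\omega_j=qv_F-(2j+1)(1+i)\gamma+o(\gamma). \tag{6}
$$

*It is a pole of $\chi_d$ with residue $(1+i)N_F\gamma\,[1+o(1)]$. For any fixed $R$, there is eventually no other spectrum in $|\omega-qv_F|\le R\gamma$.*

The least damped of these modes has damping rate $\Gamma\simeq\gamma$, so that

$$
\frac{\Gamma}{\mathrm{Re}\,\omega_0}\simeq\sqrt{\frac{\sigma_2}{4\sigma_0}\,\frac{m_B}{m_F}\,\frac{T}{T_F}\,\frac1{qv_F\tau_F}}\to0,\qquad \Gamma\tau_F\to0 . \tag{7}
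$$

The mode thus lasts for many periods and for many collision times. The range of Theorem 1 contains the situation of Ref. [2], namely $\omega\tau_F\sim1$ with $\omega\tau_B\ll1$. It also contains the regime $\omega\tau_B\ll1\ll\omega\tau_F$, in which the calculation of Ref. [2] showed no long-lived mode.

The mechanism is as follows. The mode occupies a cap of the Fermi surface around $\mathbf q$, with angular radius $\ell=(D/qv_F)^{1/4}$. One collision turns a fermion through an angle of order $\epsilon\ll\ell$, so it does not remove the fermion from the cap. The damping results from the balance between diffusion, at rate $D/\ell^2$, and dephasing across the cap, at rate $qv_F\ell^2$.

The mode is not zero sound, since its velocity lies below $v_F$ and the mean fields drop out of Eq. (6). The poles $\omega_j$ take the place of the logarithmic edge of the collisionless response. The pole $\omega_0$ contributes a term of order $N_F$ to $\chi_d$ over a frequency interval of width $\gamma$.

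### B. Longer wavelengths

Define $\Lambda Y_l=\lambda_lY_l$, where

$$
\lambda_l=\frac4{\sigma_2}\inf_\xi\Big\{\frac12\int d\sigma^0\,\big|\mathbf u\cdot\nabla Y_l(\hat k)-\xi(\mathbf y)+\xi(\mathbf y')\big|^2+e_B(\xi)\Big\} \tag{8}
$$

and $\nabla$ is the gradient on the unit sphere. The function $\xi$ describes bosons dragged along by the fermions.

**Theorem 2.** *The numbers (8) satisfy $\lambda_0=\lambda_1=0$, $\lambda_l>0$ for $l\ge2$, and*

$$
\lambda_l=l(l+1)\quad(l\text{ even}),\qquad l(l+1)-2P_l'(0)^2\le\lambda_l\le l(l+1)\quad(l\text{ odd}). \tag{9}
$$

*Let $T\to0$ with $qv_F/D\to\kappa\in(0,\infty)$, and put $s=i\omega/D$. On bounded sets of $s$, the spectrum converges, with multiplicities, to that of $\Lambda+i\kappa\hat k_z$ together with a double eigenvalue at $s=0$. Away from these points,*

$$
\chi_d\to-N_F\Big[1+\frac{s}{F(s)}\Big],\qquad
F(s)=-s+\cfrac{b_1}{\lambda_1-s+\cfrac{b_2}{\lambda_2-s+\cdots}},\qquad b_l=\frac{\kappa^2l^2}{4l^2-1}. \tag{10}
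$$

*The shear viscosity is*

$$
\eta_s=\frac{n_Fk_Fv_F}{30D}\,[1+o(1)]\propto T^{-7/2}. \tag{11}
$$

The two eigenvalues at $s=0$ belong to the conserved energy and boson number. An eigenvector of $\Lambda+i\kappa\hat k_z$ with $\mathrm{Re}\,s=0$ would lie in the span of $Y_0$ and $Y_1$, which the recurrence for $\hat k_zY_l$ excludes. Equation (10) therefore holds at all real $\omega\ne0$, and it determines the dynamic structure factor.

For small $\kappa$, the equation $F=0$ gives first sound,

$$
\omega=\frac{qv_F}{\sqrt3}-i\,\frac{q^2v_F^2}{45D}+O(\kappa^3D).
$$

This damping agrees with the hydrodynamic value $2\eta_sq^2/(3m_Fn_F)$.

Hydrodynamics thus ends at $\omega\sim D$, that is, at $\omega\tau_F\sim T/T_F$. A single relaxation time $\tau_F$ would give the viscosity $n_Fk_Fv_F\tau_F/5$, which is too small by a factor of order $T/T_F$.

### C. Comparison with the earlier calculation

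We do not compare Eq. (6) with the numerical curves of Ref. [2], because the uniform state used there is thermodynamically unstable. Stability means $M>0$, or

$$
\chi_B^{-1}+2g_{BB}>g_{BF}^2\chi_F,\qquad \chi_a=N_F\|1_a\|^2 .
$$

Reference [2] takes $g_{BB}=g_{BF}=24T_F/n_F$ and $n_B=0.01n_F$, and finds its mode at $T\simeq0.09T_F$. Since $\chi_B\ge n_B/T$, the left side is then at most $57T_F/n_F$. The right side is about $860T_F/n_F$. Theorem 1 establishes a long-lived crossover mode in a stable mixture, however weak the interactions are.

## IV. Conclusions

We have derived the low-temperature sound modes of the normal Bose–Fermi mixture from the full linearized collision integrals. A single rate $D$ controls them. First sound holds for $qv_F\ll D$. For $D\ll qv_F\ll D/\theta^2$ there is a long-lived mode with $\Gamma\simeq\sqrt{qv_FD}$.

These are asymptotic statements about the $s$-wave Boltzmann equations. We have not estimated the rate of convergence or treated the critical limit $z\to1$. We have also not shown that first sound and $\omega_0$ lie on one continuous branch.

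## Appendix A: Estimates for the Collision Integral

The measure $\sigma$ is invariant under rotations and under exchange of initial and final states. Put $S=|x|+|x'|+y^2+y'^2$ and $Z=1+S$. By detailed balance, the statistical factor in $d\sigma$ equals $(WW'W_BW_B')^{1/2}\asymp e^{-S/2}$. Since $|x-x'|=|y^2-y'^2|$, we have $S\ge2|x|$ and $S\ge2y^2$. This gives the following *marginal bound*: for fixed $p$, the marginals of $Z^pd\sigma$ in $x$ and in $\mathbf y$ are at most $W$ and $W_B$, respectively, times a fixed polynomial.

Put $c'=\hat k'\cdot\hat u$. Then

$$
|\hat k-\hat k'|+|c|+|c'|\lesssim\epsilon\sqrt Z . \tag{A1}
$$

For $\theta x\ge-1/2$ this follows from Eq. (2) and $|\hat k-\hat k'|\le2p_Tu/k$. For $\theta x<-1/2$ the right side is $\gtrsim1$.

Let $\vartheta$ be the deflection angle and $d=1-\cos\vartheta$. Since $(\hat k'-\hat k)/\epsilon\to\mathbf u$ pointwise, dominated convergence gives

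$$
\frac\nu2\int d\;d\sigma=D\,[1+o(1)]. \tag{A2}
$$

Taylor's theorem gives

$$
0\le\tfrac12l(l+1)d-[1-P_l(\cos\vartheta)]\le\tfrac1{16}l^2(l+1)^2d^2 . \tag{A3}
$$

In particular, $\nu e(\phi)\lesssim D\|\nabla\phi\|^2$ when $\phi=\phi(\hat k)$.

We also use the classical bounds $|P_l(\cos\vartheta)|^2\le2/(\pi l\sin\vartheta)$ and $|P_l'(c)|\lesssim\sqrt l$ for $|c|\le1/2$ [10]. Apply (A3) for $l\vartheta\le1$, and the first classical bound for $l\vartheta\ge1$. This yields

$$
1+P_l\gtrsim1,\qquad1-P_l\gtrsim\min(1,l^2\vartheta^2)\qquad(\vartheta\le\pi/2). \tag{A4}
$$

Define $W_+=W\sqrt{1+\theta x}$ for $x\le0$ and $W_+=W(1+x)$ for $x>0$.

**Lemma 1.** *For small $T$, every $\phi$ with $e(\phi)<\infty$ has a decomposition*

$$
\phi=a_B1_B+a_T(x,y^2)+\big(h(\hat k)+\rho,\ \xi\big),\qquad h=\sum_lh_lY_l,
$$

*such that*

$$
\int d\hat k\,dx\,W_+|\rho|^2+\int d^3y\,W_B(1+y)|\xi|^2+\sum_l\min(1,l^2\epsilon^2)|h_l|^2\lesssim e(\phi)+\epsilon^2\|\phi\|^2 . \tag{A5}
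$$

*If $\phi$ contains only harmonics $l\ge2$, then $a_B=a_T=0$ and the term $\epsilon^2\|\phi\|^2$ can be omitted.*

**Proof.** *Bosons.* Since $z<1$, $e_B$ is comparable to the linearized collision form of classical hard spheres. That form bounds a multiple of $\int e^{-y^2}(1+y)|\xi|^2$ whenever $\xi$ is orthogonal to $1,\mathbf y,y^2$ in $L^2(e^{-y^2})$ [11]. Subtract $a_B1_B+a_T(x,y^2)+a_P\mathcal P$ from $\phi$ so that the remainder $(\psi,\xi)$ has this property. Then $\xi$ satisfies the required bound.

Let $\mathcal S$ be the set of collisions with

$$
\vartheta\le\pi/2,\qquad\max(y^2,y'^2)\le R+[\min(x,x')]_+ ,
$$

where $R$ is a large constant. On $\mathcal S$, either both boson momenta are bounded or $x\ge y'^2-R$. In the second case we use the bound $e^{-x-y^2}$ on the statistical factor. In both cases the $\mathbf y$ marginal is $\lesssim W_B$. Therefore

$$
\mathcal B\equiv\int_{\mathcal S}d\sigma\,|\psi(\mathbf k)-\psi(\mathbf k')|^2\lesssim e(\phi).
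$$

*Fermions.* Write $\psi=\sum_l\psi_l(x)Y_l$. Averaging over rotations turns the integrand of $\mathcal B$ into

$$
\sum_l\Big[\frac{1+P_l(\cos\vartheta)}2|\psi_l(x)-\psi_l(x')|^2+\frac{1-P_l(\cos\vartheta)}2|\psi_l(x)+\psi_l(x')|^2\Big]. \tag{A6}
$$

We need lower bounds on the density $K(x,x')$ of $\sigma|_{\mathcal S}$. The components of $\mathbf y$ and $\mathbf y'$ along $\hat u$ are $(w\pm u^2)/2u$. After the directions are integrated out, $d\sigma$ is $2\pi$ times the statistical factor times $du\,d^2y_\perp dx\,dx'$. With $X=x+1/\theta$, the conditions $|c|\le1$ and $\vartheta\le\pi/2$ read

$$
|\sqrt X-\sqrt{X'}|\le\sqrt r\,u\le\sqrt{X+X'} . \tag{A7}
$$

Collisions with $y_\perp\le1$ and $\sqrt{|w|}\le u\le\sqrt{|w|}+1$ have $\min(y^2,y'^2)\le2$. They satisfy (A7) if $\max(X,X')$ exceeds both $|w|/r$ and $2r(|w|+1)$. Hence there are a large constant $X_0$ and a small constant $a>0$ such that

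1. $K\gtrsim e^{-|x|}$ for $|w|\le2$ and $X,X'\ge X_0$;
2. $K\gtrsim e^{-x}$ for $x>0$ and $(1-a)x\le x'\le x$;
3. $K\gtrsim\sqrt X\,e^{-|x|}$ for $X\le X_0$ and $X_0+1\le X'\le X_0+2$.

For the third bound, the interval (A7) has length $\gtrsim\sqrt X$, and $u$ stays in a compact subset of $(0,\infty)$. We adjust $X_0$ by less than one so that $X_0-1/\theta$ is an integer.

Put $h_l=\int_0^1\psi_l\,dx$ and $\rho_l=\psi_l-h_l$, and let $\mathcal B_l$ be the contribution of harmonic $l$ to $\mathcal B$. Let $m_i$ be the mean of $\rho_l$ on $[i,i+1]$, so that $m_0=0$. By (A4) and bound 1, $\mathcal B_l$ controls the variances within these cells, weighted by $e^{-|i|}$. It also controls $\sum e^{-|i|}|m_{i+1}-m_i|^2$. Young's convolution inequality gives

$$
\sum e^{-|i|}|m_i|^2\lesssim\sum e^{-|i|}|m_{i+1}-m_i|^2 .
$$

Thus $\int_{X\ge X_0}e^{-|x|}|\rho_l|^2\lesssim\mathcal B_l$.

Next, integrate $|\rho_l(x)|^2\le2|\rho_l(x)-\rho_l(x')|^2+2|\rho_l(x')|^2$ against $e^{-x}$ over region 2. This gives

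$$
\int_0^\infty xe^{-x}|\rho_l|^2\lesssim\mathcal B_l+\int_0^\infty e^{-x}|\rho_l|^2\lesssim\mathcal B_l .
$$

The same argument in region 3 controls $X\le X_0$. Hence $\int W_+|\rho_l|^2\lesssim\mathcal B_l$.

Finally, collisions with $x,x'\in[0,1]$, $u\in[1,2]$ and $y_\perp\le1$ have $\vartheta\asymp\epsilon$. The second term of (A6), together with (A4), gives $\min(1,l^2\epsilon^2)|h_l|^2\lesssim\mathcal B_l$.

*Momentum.* The $l=1$ component of $\phi$ now gives $|a_P|^2\lesssim\|\phi\|^2+e(\phi)/\epsilon^2$. Absorb $a_P\hat k_z$ into $h$, $a_P(\sqrt{1+\theta x}-1)\hat k_z$ into $\rho$, and $a_P\epsilon y_z$ into $\xi$. The cost in (A5) is $O(\epsilon^2|a_P|^2)$, as required. For $l\ge2$ nothing was subtracted. ∎

The components $1_B$, $(x,y^2)$ and $h$ are asymptotically orthogonal. Consequently

$$
\epsilon|a_B|^2+|a_T|^2+\|h\|^2\lesssim\|\phi\|^2+e(\phi),
$$

$$
\big\langle\phi,(v/v_F-1)_+\phi\big\rangle\lesssim\epsilon^2\big[\|\phi\|^2+e(\phi)\big]. \tag{A8}
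$$

To obtain (A8), use $\sqrt{1+\theta x}\,(v/v_F-1)_+\le\theta x_+$ for fermions. For bosons $v/v_F=\epsilon y/r$, and we bound $(v/v_F-1)_+$ by $\epsilon y/r$ on $\xi$ and by its square on $a_B+a_Ty^2$.

The form $e$ is closed by Fatou's lemma. By (A8), $L+iqv_z$ is therefore defined by a closed sectorial form.

## Appendix B: Relaxation Rates

For $l\ge2$, Lemma 1 shows that $L\gtrsim D$ on harmonic $l$. Let $J_l$ minimize $\nu e(\phi)$ in this harmonic subject to $\langle Y_l,\phi\rangle=1$, and call the minimum $D_l$. Then $LJ_l=D_lY_l$.

**Lemma 2.** *For fixed $l\ge2$, $D_l/D\to\lambda_l$. Moreover, $J_l-Y_l\to0$ in the norm weighted by $1+v/v_F$.*

**Proof.** Use the trial functions $(Y_l,\epsilon\xi)$. Dominated convergence, justified by (A1), gives $\limsup D_l/D\le\lambda_l$.

In particular $e(J_l)\lesssim\epsilon^2$. Lemma 1 then gives $J_l=([h_l+\epsilon\rho(x)]Y_l,\ \epsilon\xi)$, with $h_l\to1$ and with $\rho,\xi$ bounded in the norms of (A5). This proves the second assertion.

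Pass to weak limits of $\rho$ and $\xi$. On compact sets with $u\ne0$, the difference in Eq. (3), divided by $\epsilon$, converges weakly to

$$
-\mathbf u\cdot\nabla Y_l(\hat k)+[\rho(x)-\rho(x')]Y_l(\hat k)+[\xi(\mathbf y)-\xi(\mathbf y')].
$$

The map $\alpha\to\alpha+\pi$ preserves $\sigma^0$ and reverses $\hat k$. Under it the three terms have parities $(-1)^{l+1}$, $(-1)^l$ and $+1$.

For odd $l$, the middle term is orthogonal to the other two and may be dropped. For even $l$, the first term is orthogonal to the other two, so both may be dropped. Weak lower semicontinuity gives $\liminf D_l/D\ge\lambda_l$. ∎

Under $\sigma^0$, the direction $\hat u$ is uniform on the great circle perpendicular to $\hat k$. Thus

$$
\int d\sigma^0\,|\mathbf u\cdot\nabla Y_l|^2=\tfrac12\sigma_2\,l(l+1).
$$

This proves the upper bound in Eq. (9), and parity gives equality for even $l$.

The average of $Y_l(\hat k)$ over $\alpha$ is $P_l(c)Y_l(\hat u)$. Differentiating at $c=0$ shows that the average of $\mathbf u\cdot\nabla Y_l$ is $uP_l'(0)Y_l(\hat u)$. The function $\xi$ can cancel at most this average, which proves the lower bound in Eq. (9). The choice $\xi=\sqrt3\,y_z$ gives $\lambda_1=0$. Positivity for $l\ge2$ follows from $D_l\gtrsim D$.

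The viscosity is $\eta_s=N_F\langle\Pi,L^{-1}\Pi\rangle$, where $\Pi$ is the $xy$ component of the single-particle momentum flux. In norm, $\Pi=k_Fv_F[\hat k_x\hat k_y+o(1)]$. By rotational invariance and $L^{-1}\lesssim1/D$ on $l=2$,

$$
\eta_s\simeq\frac{N_Fk_F^2v_F^2}{15D_2}.
$$

Since $N_Fk_Fv_F\simeq3n_F$ and $D_2\simeq6D$, this is Eq. (11).

## Appendix C: Convergence of the Spectrum

We treat the two theorems together, with the following scales:

- For Theorem 1, $\ell=(D/qv_F)^{1/4}\to0$, $\gamma=D/\ell^2$ and $\omega_*=qv_F$.
- For Theorem 2, $\ell=1$, $\gamma=D$ and $\omega_*=0$.

In both cases $\eta\equiv\epsilon/\ell\to0$, $\gamma\asymp\nu\eta^2$ and $qv_F/\gamma\asymp\ell^{-2}$. For bounded $s$, put $\omega=\omega_*-i\gamma s$ and

$$
\mathcal T(s)=\gamma^{-1}(L+iqv_z-i\omega M^{-1}).
$$

Since $LM=L$, the operator in Eq. (1) is $\gamma\mathcal TM$. The substitution $\psi=M\phi+U\mathbf 1$ gives

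$$
\chi_d=-N_F\Big[\langle\mathbf 1,M^{-1}\mathbf 1\rangle+\frac{i\omega}{\gamma}\langle M^{-1}\mathbf 1,\mathcal T^{-1}M^{-1}\mathbf 1\rangle\Big]. \tag{C1}
$$

We use the weight $V=\ell^2+|1-v_z/v_F|$ and the norm

$$
\|\psi\|_*^2=\nu e(\psi)/\gamma+\langle\psi,V\psi\rangle/\ell^2 .
$$

**Step 1: Mean fields.** Inverting a $2\times2$ matrix gives $M^{-1}-1=\sum K_{ab}|1_a\rangle\langle1_b|$, with $K_{FF}=O(\epsilon)$ and the other entries $O(1)$.

Angular integration gives $\langle1_F,V^{-1}1_F\rangle\lesssim\ln(1/\epsilon)$. Also $\langle1_B,V^{-1}1_B\rangle\lesssim\epsilon$, because bosons faster than $v_F/2$ have exponentially small weight. By the Cauchy–Schwarz inequality,

$$
\ell^{-2}|\langle\phi,(M^{-1}-1)\psi\rangle|\lesssim\sqrt{\epsilon\ln(1/\epsilon)}\;\|\phi\|_*\|\psi\|_* . \tag{C2}
$$

**Step 2: A priori bound.** We claim that

$$
\|\psi\|_*^2\lesssim|\langle\psi,\mathcal T\psi\rangle|+\|\psi\|^2 . \tag{C3}
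$$

The real part of $\langle\psi,\mathcal T\psi\rangle$ controls $\nu e/\gamma$. For Theorem 2, (A8) then controls $V$.

For Theorem 1, the imaginary part controls $\langle\psi,(1-v_z/v_F)\psi\rangle/\ell^2$, up to the small term (C2). Now use

$$
|1-v_z/v_F|\le(1-v_z/v_F)+2(v/v_F-1)_+ .
$$

By (A8), the last term contributes only $O(\eta^2)\|\psi\|_*^2$. This proves (C3).

**Step 3: The limiting equation.** Suppose that $\mathcal T(s)\psi=b$ along a sequence $T\to0$, with $\psi$ and $b$ bounded and $s\to s_0$. We construct a limiting operator $A$ with compact resolvent and bounded, asymptotically isometric embeddings $I$. We then show that, along a subsequence,

$$
\|\psi-I\Psi\|\to0,\qquad(A-s_0)\Psi=\text{weak-}\!\lim I^\dagger b . \tag{C4}
$$

By (C3), $e(\psi)\lesssim\eta^2$. In the decomposition of Lemma 1, $\rho$ and $\xi$ are therefore $O(\eta)$, and

$$
\sum_l\min(\eta^{-2},l^2\ell^2)|h_l|^2\lesssim1 . \tag{C5}
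$$

*The case of Theorem 2.* Let $I$ embed $L^2(S^2)\oplus\mathbb C^2$, with the last two coordinates multiplying the normalized vectors $1_B$ and $(x,y^2)$. By (C5), $h$ is precompact, which gives the first part of (C4).

Test the equation against $1_F$, $\sqrt3\,\mathcal P$ and $J_l$ for $l\ge2$. By Lemma 2, the collision terms tend to $\lambda_lh_l$ and the streaming terms to $i\kappa\langle Y_l,\hat k_zh\rangle$.

Next test against the two remaining invariants, for which the collision terms vanish. The streaming term for the normalized $1_B$ is $O(\epsilon)$. The one for $(x,y^2)$ tends to a multiple of $\langle x\hat k_z,h+a_Tx\rangle$, which is zero by parity in $x$ and $\hat k$. Hence

$$
A=(\Lambda+i\kappa\hat k_z)\oplus0\oplus0 .
$$

Its resolvent is compact by Eq. (9).

*The case of Theorem 1.* Put $t=(1-\hat k_z)/\ell^2$. The average over the sphere becomes $(\ell^2/2)\int_0^{2/\ell^2}dt$, and

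$$
\ell^2\nabla^2=\partial_t(2t-\ell^2t^2)\partial_t .
$$

For $H\in L^2(0,\infty)$, define $IH=\sqrt2\,H(t)/\ell$.

For small $\eta$ we have $V\ge\ell^2t$ on $|x|\le1$. Integrate over this symmetric interval, on which $h$ and $a_Tx$ are orthogonal. For every $R$ this gives

$$
\int\frac{d\hat k}{4\pi}\min(t,R)\,\big(|h|^2+|a_T|^2\big)\lesssim1+R\eta^2 .
$$

It follows that $a_T\to0$ and that the weight of $h$ cannot escape to large $t$. Similarly, $V\ge1/2$ for bosons with $y\le1$, so $\sqrt\epsilon\,a_B\to0$.

By (C5), $h$ differs by $O(\eta)$ from its projection $h^<$ onto $l\le1/\epsilon$, and $\ell\|\nabla h^<\|\lesssim1$. Rellich's theorem now gives $\|\psi-IH\|\to0$ along a subsequence, with $\sqrt t\,H$ and $\sqrt t\,H'$ in $L^2$.

Take a test function $\phi=IG$, where $G$ is smooth with compact support in $[0,\infty)$. Then $\|\nabla^2\phi\|\lesssim\ell^{-2}$ and $\|\nabla^4\phi\|\lesssim\ell^{-4}$. Dropping the invariants from $\psi$ and using exchange symmetry, we get

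$$
\langle\phi,L\psi\rangle=\nu\int d\sigma\,[\phi(\hat k)-\phi(\hat k')]^*\,[h(\hat k)+\rho(\mathbf k)+\xi(\mathbf y)] . \tag{C6}
$$

In the terms containing $h$ and $\rho$, average $\hat k'$ over rotations about $\hat k$. By (A3), the first bracket becomes $-(d/2)\nabla^2\phi$, with an error of norm $\lesssim d^2\ell^{-4}$. By (A1), (A2) and the marginal bound, these terms equal

$$
D\langle-\nabla^2\phi,h\rangle+o(\gamma)+O(\nu\eta^3).
$$

In the term containing $\xi$, average over $\alpha$. The first bracket becomes $\sum_l\phi_lY_l(\hat u)[P_l(c)-P_l(c')]$. We have

$$
|P_l(c)-P_l(c')|^2\lesssim l\epsilon^2Z .
$$

When $\epsilon^2Z$ is small this follows from (A1) and $|P_l'|\lesssim\sqrt l$, and otherwise from $|P_l|\le1$. Also $\sum l|\phi_l|^2\lesssim1/\ell$. The Cauchy–Schwarz inequality and the marginal bound therefore bound the boson term by

$$
C\nu\,\epsilon\,\ell^{-1/2}\eta\asymp\gamma\sqrt\ell=o(\gamma).
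$$

Finally, $(v_z/v_F-1)/\ell^2=-t+O(\eta^2|x|)$ for fermions, and the mean fields vanish by (C2). The functions $G$ form a core for the limiting form. Thus (C4) holds with

$$
A=-2\,\partial_t\,t\,\partial_t-it .
$$

This is the radial part of a two-dimensional complex harmonic oscillator, and it has compact resolvent. For $\beta>0$, the operator $-2\partial_tt\partial_t+2\beta^2t$ has the simple eigenvalues $2\beta(2j+1)$, with Laguerre eigenfunctions

$$
H_j=e^{-\beta t}L_j(2\beta t).
$$

Analytic continuation of this family [12] to $\beta=(1-i)/2$ shows that the spectrum of $A$ consists of the simple eigenvalues $(2j+1)(1-i)$.

**Step 4: Eigenvalues.** On a compact set free of eigenvalues of $A$, we have $\|\mathcal T\psi\|\gtrsim\|\psi\|$ for small $T$. Otherwise (C4), applied to a normalized sequence with $b\to0$, would produce an eigenvector of $A$. The adjoint of $\mathcal T$ is its complex conjugate, so $\mathcal T$ is invertible on this set.

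Now apply (C4) to $\psi=\mathcal T^{-1}b$ for an arbitrary sequence of unit vectors $b$. Since the resolvent of $A$ is compact,

$$
\big\|\mathcal T(s)^{-1}-I(A-s)^{-1}I^\dagger\big\|\to0
$$

uniformly on such sets.

Integrate around an eigenvalue of $A$ and use $M\to1$. The spectral projections then converge in norm, so their ranks agree for small $T$. This proves the spectral assertions of both theorems.

For Theorem 2, Eq. (C1) tends to $-N_F[1+s\langle Y_0,(A-s)^{-1}Y_0\rangle]$. The operator $\Lambda+i\kappa\hat k_z$ is tridiagonal, with $\langle Y_{l-1},\hat k_zY_l\rangle=l/\sqrt{4l^2-1}$. Successive elimination of the harmonics gives Eq. (10).

**Step 5: Residues in Theorem 1.** Let $\psi$ be a normalized null vector of $\mathcal T$ at $\omega_j$. By (C4), $\psi-IH\to0$ along subsequences, with $H$ proportional to $H_j$. Since $\mathcal T$ is complex symmetric, Eq. (C1) gives

$$
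\operatorname{Res}_{\omega_j}\chi_d=N_F\,\omega_j\,\frac{\langle M^{-1}\mathbf 1,\psi\rangle^2}{\langle\psi^*,M^{-1}\psi\rangle}. \tag{C7}
$$

Step 1 gives $\langle1_B,\psi\rangle=O(\sqrt\epsilon\,\ell)$. Hence $\langle M^{-1}\mathbf 1,\psi\rangle=[1+O(\epsilon)]\langle1_F,\psi\rangle+o(\ell)$.

It remains to control the contribution of large $t$ to $\langle1_F,\psi\rangle$. Let $\Theta(t)$ rise smoothly from $0$ at $t=R$ to $1$ at $t=2R$, and test $\mathcal T\psi=0$ against $\phi=\Theta/t$. Direct integration and the bound after (A3) give

$$
\|\phi\|^2+\nu e(\phi)/\gamma\lesssim\ell^2/R,\qquad\|\phi\|_*^2\lesssim\ell^2\ln(1/\epsilon).
$$

The streaming term is $-i\langle\Theta,\psi\rangle+O(\eta^2\|\phi\|)$, and the mean-field term is $o(\ell)$ by (C2). Therefore $|\langle\Theta,\psi\rangle|\lesssim\ell/\sqrt R+o(\ell)$. Taking $T\to0$ and then $R\to\infty$, we obtain

$$
\langle1_F,\psi\rangle=\frac{\ell}{\sqrt2}\Big[\int_0^\infty H\,dt+o(1)\Big].
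$$

The Laguerre integrals are $\int_0^\infty H_j\,dt=(-1)^j/\beta$ and $\int_0^\infty H_j^2\,dt=1/(2\beta)$. The ratio in (C7) is thus $(\ell^2/\beta)[1+o(1)]$, with $1/\beta=1+i$. Since $qv_F\ell^2=\gamma$, the residue is $(1+i)N_F\gamma\,[1+o(1)]$. ∎
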